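\documentclass[aps,12pt,pra,preprint,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact quantization condition and two-sided energy bounds for the
$N$-dimensional Schr\"odinger equation with Lennard-Jones and other Mie
potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact spectrum of the $N$-dimensional Kratzer-Fues potential is extended
to two families of Mie potentials with real exponents, one of which contains
the Lennard-Jones $(12,6)$ potential. The levels are characterized by
$S(E)=\pi[n+\frac12+\gamma(E)]$, where $S$ is an explicit action and $\gamma$
comes from a first order equation on a complex curve. It is proved that
$\gamma$ is positive at every level. Explicit upper bounds, which vanish in the
Kratzer-Fues limit, are obtained on a part of each family. For the
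Lennard-Jones potential $0<\gamma<1/5$ for all $N\ge3$, all angular momenta
and all well depths, up to the dissociation threshold. As a consequence its
ordinary WKB energies are strict lower bounds for all the levels.
\end{abstract}

\maketitle

\section{Introduction}

A formula for the bound states of a central potential is most useful when it
covers all couplings, quantum numbers and dimensions at once. For the Mie
potentials $Ar^{-a}-Br^{-b}+C$ of molecular physics such a formula is known in
the Kratzer-Fues case $(a,b)=(2,1)$. Das [1] derived it in $N$ dimensions by a
Laplace transformation, which reduces the radial equation to first order.

That reduction is lost for other exponents, and the Lennard-Jones case $(12,6)$
has no Liouvillian solutions [2]. Exact conditions for its levels have been
given through Floquet connection factors [3] and through a quantum phase [4].
Both are evaluated numerically for each choice of the parameters. Modified
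Bohr-Sommerfeld rules [5,6] are very accurate in practice, but they are
approximations. Rigorous semiclassical results are asymptotic or involve error
control integrals [7,8], and the envelope bounds built on the Kratzer potential
[9] are in general not semiclassically sharp. Brau and Calogero [10] bounded the
number of bound states by the zero energy action. For power potentials, del
Valle and Turbiner [11] studied numerically the correction $\gamma$ which makes
a Bohr-Sommerfeld rule exact, and remarked that no analytic way of finding it is
known to them.

The aim here is to find such a correction for Mie potentials and to prove its
sign and its size, with no small parameter. The Langer term [12] is replaced by
a product of modified Bessel functions, which is a Liouville transformation of
Milne's type [13]. The radial equation is then reduced to first order along a
complex curve on which the transformed potential is real. Complex paths and
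reflection amplitudes are classical tools [14,15]. The new point is that on this
curve the reflection amplitude stays in one half plane. To our knowledge neither
the resulting inequality for all levels nor an explicit error bound uniform in
the couplings was known for the Lennard-Jones potential.

Section II collects the tools. Section III derives the quantization condition
and the sign of $\gamma$, with the result in Eq.~(\ref{main}). Section IV gives
the upper bounds, Eqs.~(\ref{bound}) and (\ref{LJ}), and two consequences.
Section V discusses special cases and limitations.

\section{Overview of the Liouville transformation and the product of modified
Bessel functions}

The radial equations will be brought to the form
\begin{equation}
w''=fw,\qquad f=\nu^2+e^{-2x}-\beta e^{px}(1-u),\qquad u=e^{g(x-x_1)},
\label{normal}
\end{equation}
where $\nu\ge0$, $\beta>0$, $x_1$ is real and
\begin{equation}
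p\ge4,\qquad p+2\le g\le2p .
\label{range}
\end{equation}
We write $q=p+g$ and $\delta=g/p-1$, so that $q\ge10$ and $2/p\le\delta\le1$.
The variable $x$ is complex, $\theta=\Im x$, and a prime means $d/dx$. The left
and right ends are the limits $\Re x\to-\infty$ and $\Re x\to+\infty$.

The formula $I_\nu(z)K_\nu(z)=\int_0^\infty\kappa J_\nu(\kappa)^2
(\kappa^2+z^2)^{-1}d\kappa$, valid for $\Re z>0$ [16], gives
\begin{equation}
G(x)\equiv2I_\nu(e^{-x})K_\nu(e^{-x})=\int v\,d\mu,\qquad
v=\frac{\kappa^2}{\kappa^2+e^{-2x}},\qquad
d\mu=2J_\nu(\kappa)^2\frac{d\kappa}{\kappa}.
\label{G}
\end{equation}
The total mass of $\mu$ is $1/\nu$. On the real axis $0<G'\le2G$. In the strip
$|\theta|\le\pi/4$ we have $G\sim e^x$ at the left end. At the right end
$G\to1/\nu$, or $G\sim2x$ if $\nu=0$.

Let $0<\theta\le\pi/4$. Then $\Re e^{-2x}\ge0$, so $|v|^2\le\Re v<1$ and
$0<\arg v<2\theta$. Also $|v(x)|\le\sqrt2\,v(\Re x)$. Hence
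\begin{equation}
0<\omega\equiv\arg G<2\theta,\qquad |G(x)|\le\sqrt2\,G(\Re x).
\label{omega}
\end{equation}
Since $v'=2v(1-v)$, the function $\chi_1=pG+2G'$ equals
$\int v(p+4-4v)\,d\mu$. The integrand has imaginary part $(p+4-8\Re v)\Im v$,
which is positive because $p\ge4$. Its real part is
$p\Re v+4[\Re v-(\Re v)^2+(\Im v)^2]$, and its argument is less than $\arg v$.
Therefore
\begin{equation}
\begin{gathered}
p\Re G\le\Re\chi_1\le(p+8)\Re G,\\
0<\Im\chi_1\le(p+4)\Im G,\qquad 0<\arg\chi_1<2\theta .
\end{gathered}
\label{chi1}
\end{equation}

Now put $dy=dx/G$ and $w=\sqrt G\,\psi$, and let a dot mean $d/dy=G\,d/dx$. By
the Wronskian of $I_\nu$ and $K_\nu$, the functions $\sqrt G\,e^{\pm y}$ are
multiples of $K_\nu(e^{-x})$ and $I_\nu(e^{-x})$. These solve
Eq.~(\ref{normal}) with $\beta=0$. So Eq.~(\ref{normal}) becomes exactly
\begin{equation}
\ddot\psi=(1-W)\psi,\qquad W=\beta G^2e^{px}(1-u),
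\label{psi}
\end{equation}
and the corresponding action is
\begin{equation}
S=\int_{-\infty}^{\infty}[W-1]_+^{1/2}\,\frac{dx}{G},\qquad [z]_+=\max(z,0).
\label{S}
\end{equation}

We also need the Liouville-Green theorem in the complex plane [17]. It shows
that Eq.~(\ref{normal}) has a solution $w\sim K_\nu(e^{-x})$ at the left end,
uniformly for $|\theta|\le\pi/4$. At the right end it gives solutions
\begin{equation}
w_0\sim f^{-1/4}e^{-\int\sqrt f\,dx},\qquad
w_1\sim f^{-1/4}e^{+\int\sqrt f\,dx},
\label{LG}
\end{equation}
uniformly in closed substrips of $|\theta|<3\pi/q$ and of
$|\theta-2\pi/q|<3\pi/q$ respectively. Here $\sqrt f>0$ for large real $x$. All
these relations may be differentiated.

\section{Bound state spectrum}

We use units with $\hbar^2/2M=1$ and consider
\begin{equation}
V(r)=\frac{A}{r^a}-\frac{B}{r^b}+C,\qquad A,B>0 .
\end{equation}
Let $N\ge2$, $\lambda=\ell+(N-2)/2$ and $E=C-\epsilon^2$ with $\epsilon>0$. If
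$R$ is the hyperradial wave function, then $w=r^{(N-2)/2}R$ satisfies
\begin{equation}
\Big(r\frac{d}{dr}\Big)^2w=
\big(\lambda^2+\epsilon^2r^2+Ar^{2-a}-Br^{2-b}\big)w .
\end{equation}
This has the form of Eqs.~(\ref{normal}) and (\ref{range}) for two families of
real exponents,
\begin{equation}
\begin{aligned}
\text{(I)}&\quad b\ge6,\quad 2b\le a\le3b-4;\\
\text{(II)}&\quad 2<a\le2b,\quad 2a+b\le6,\quad b\le4/3 .
\end{aligned}
\label{families}
\end{equation}
Family I contains the Lennard-Jones potential. For this family we take
$e^{-x}=\epsilon r$. Then $\nu=\lambda$, $p=b-2$, $q=a-2$ and
\begin{equation}
S(E)=\int_0^\infty\left[\frac{B}{r^b}-\frac{A}{r^a}
-\frac{1}{4r^2I_\lambda^2(\epsilon r)K_\lambda^2(\epsilon r)}\right]_+^{1/2}dr .
\label{SI}
\end{equation}
Family II has the Kratzer-Fues exponents as a limit point. Here we take
$m=(a-2)/2$ and $e^{-x}=\sqrt A\,r^{-m}/m$. Then $\nu=\lambda/m$, $p=(2-b)/m$,
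$q=2/m$ and
\begin{equation}
S(E)=\int_0^\infty\left[\frac{B}{r^b}-\epsilon^2
-\frac{m^2}{r^2G^2}\right]_+^{1/2}dr .
\label{SII}
\end{equation}
In both cases $S(E)$ is continuous, and strictly increasing where it is
positive.

As $a>2$, a bound state is a solution which decays at both ends of the real $x$
axis. The state with energy $E_{n\ell N}$ has $n$ real zeros. We call $E$
admissible if
\begin{equation}
\min_r\,[V(r)+\lambda^2/r^2]<E<C\qquad\text{and}\qquad S(E)>0,
\label{adm}
\end{equation}
that is, if $\min f<0$ and $W_{\max}\equiv\max W>1$ on the real axis. Every
level below $C$ is admissible, since otherwise $|w|$ or $|\psi|$ would be a
convex function vanishing at both ends. From now on $E$ is admissible.

We first find a curve on which $W$ is real and negative. In the strip
$0<\theta<\pi/p$ define
\begin{equation}
\varphi=\arg(-u)=g\theta-\pi,\qquad \xi=\arg(1-u),\qquad
\Theta=\arg W=p\theta+2\omega+\xi .
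\end{equation}
Here $|\varphi|<\pi$, and $\xi$ lies between $0$ and $\varphi$, strictly so if
$\varphi\ne0$. The logarithmic derivative of $W$ is
\begin{equation}
\chi\equiv\frac{\dot W}{W}=\chi_1+\chi_2,\qquad \chi_2=\frac{gGu}{u-1},\qquad
\frac1{\chi_2}=\frac1{gG}+\frac1{g(-u)G}.
\label{chi}
\end{equation}
We claim that wherever $\Theta=\pi$,
\begin{equation}
0<\arg\chi<\min(\pi\delta,\pi/2).
\label{sector}
\end{equation}

If $\varphi\ge0$ at such a point, then $p\theta\le\pi-2\omega$, and so
\[
0<\varphi+\omega\le(1+\delta)(\pi-2\omega)-\pi+\omega<\pi\delta .
\]
If $\varphi<0$, then $\pi<p\theta+2\omega<g\theta+\omega$ by
Eqs.~(\ref{range}) and (\ref{omega}), and so $0<\varphi+\omega<\omega$. In both
cases $\omega<2\theta<\pi\delta$. The two terms of $1/\chi_2$ have the arguments
$-\omega$ and $-(\varphi+\omega)$, which thus lie in $(-\pi\delta,0)$. Together
with Eq.~(\ref{chi1}) this gives $0<\arg\chi<\pi\delta$.

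It remains to show that $\Re\chi>0$ even when $\Re\chi_2<0$. Put
$X=\pi-\varphi-\omega$, so that $\arg\chi_2=\pi-X-\xi$. In the case considered
$\varphi>0$, $\xi>0$ and $X+\xi<\pi/2$. Since $g\le2p$,
\[
X+\omega=2\pi-g\theta\ge\frac gp(\pi-p\theta)=\frac gp(\xi+2\omega).
\]
Hence $X-\omega\ge g\xi/p$, and the convexity of the tangent gives
$\tan X>g\xi/(p\cos^2\omega)$. Using $|u|\sin\varphi=|1-u|\sin\xi$ we obtain
\[
-\Re\chi_2=g|G|\,\frac{\sin\xi\,\cos(X+\xi)}{\sin(X+\omega)}
\le\frac{g|G|\,\xi}{\tan X\cos\omega}<p|G|\cos\omega\le\Re\chi_1 .
\]
This proves Eq.~(\ref{sector}).

On each vertical line $\Theta<\pi$ for small $\theta$, while $\Theta>\pi$ near
$\theta=\pi/p$, where $\xi>0$. Wherever $\Theta=\pi$ we have
$\partial\Theta/\partial\theta=\Re(\chi/G)>0$ by Eqs.~(\ref{omega}) and
(\ref{sector}). So $\Theta=\pi$ defines a smooth graph $\Gamma$ over the real
axis. Along it $t=-W$ is positive, and strictly monotonic because $\chi\ne0$. It
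runs from $0$ at the left end to $\infty$ at the right end. At the right end
$\omega\to0$ and $\xi-\varphi\to0$, so $\theta\to2\pi/q$. Let $\Omega$ be the
open region between the real axis and $\Gamma$. In it $|\Theta|<\pi$.

Next we show that $W$ takes no value in $(0,1]$ in $\Omega$. Follow $\log W$
around the boundary of $\Omega$, cut off by two distant vertical segments and
indented at $x_1$. For real $x<x_1$ it runs along the slit
$(-\infty,\log W_{\max}]$ and back. For real $x>x_1$ it runs to the right along
$\Theta=-\pi$, and on $\Gamma$ it returns along $\Theta=\pi$. On the three
connecting pieces $|\log|W||$ is arbitrarily large. By the argument principle,
each point of the strip $|\Theta|<\pi$ off the slit has exactly one preimage in
$\Omega$. Now any value in $(0,1]$ is taken by $W$ at a real point. If it were
also taken inside $\Omega$, the open mapping theorem would give nearby points
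off the slit with two preimages, which is impossible.

Thus $W-1$ avoids $(-\infty,0]$ in $\Omega$, and with the principal square root
we can define
\begin{equation}
k=-i\sqrt{W-1},\qquad \sigma=\int k\,dy,\qquad
\Im k<0\ \text{ in }\Omega .
\label{k}
\end{equation}
Both functions extend continuously to $\overline\Omega$. On $\Gamma$ we have
$k=\sqrt{1+t}$, so $k\to1$ at the left end. On the real axis $k=-i|k|$ where
$W>1$, $k$ is real elsewhere, and $k=-|k|$ for $x>x_1$. We take $\sigma$ real on
the far left of the real axis. Then $\arg k=-\pi$ and $\Im\sigma=-S$ on the far
right of it.

At the left end $\sigma-y$ has a finite limit. At the right end
$k=-G\sqrt{f+O(1)}$. Therefore the asymptotic relations of Section II take the
following form, uniformly in $\overline\Omega$. The real solution $\psi$ which
decays on the left can be normalized so that
\begin{equation}
F\equiv k^{1/2}e^{-\sigma}\psi\to1,\qquad \dot\psi/(k\psi)\to1
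\label{F}
\end{equation}
at the left end. If $E$ is a level, Eq.~(\ref{F}) holds at the right end too,
with another nonzero limit for $F$. For any admissible $E$, $w_1$ gives a
solution with $\psi_1\sim k^{-1/2}e^{-\sigma}$ and $\dot\psi_1\sim-k\psi_1$ at
the right end.

We now reduce the problem to first order on $\Gamma$. With
$\eta=\log k\in(0,\infty)$ as the parameter, define
\begin{equation}
P=\frac{e^{-\sigma}}{2\sqrt k}\,(k\psi+\dot\psi),\qquad
\rho=\frac{k\psi-\dot\psi}{k\psi+\dot\psi},\qquad
h=\frac{d\eta}{d\sigma}=\frac{t\chi}{2(1+t)^{3/2}} .
\end{equation}
Then $F=P(1+\rho)$, and Eq.~(\ref{psi}) gives
\begin{equation}
\frac{d\rho}{d\eta}=\frac{1-\rho^2}{2}-\frac{2\rho}{h},\qquad
\frac{dP}{d\eta}=\frac{\rho P}{2},\qquad \rho(0)=0,\quad P(0)=1 .
\label{ric}
\end{equation}
By Eq.~(\ref{sector}), $1/h=c_1-ic_2$ with $c_1,c_2>0$. In particular
$\Re\sigma$ increases along $\Gamma$. Eq.~(\ref{ric}) is equivalent to
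\begin{equation}
P(\eta)=1+\frac14\int_0^\eta d\eta_2\int_0^{\eta_2}
e^{-2[\sigma(\eta_2)-\sigma(\eta_1)]}P(\eta_1)\,d\eta_1 .
\end{equation}
Iteration solves this equation by a Bremmer series [14], whose $j$-th term is at
most $(\eta/2)^{2j}/(2j)!$ in modulus.

For $D=1-|\rho|^2$ we find $dD/d\eta=-D\Re\rho+4c_1|\rho|^2$. So $D$ stays
positive. Dividing by $D$, integrating and using $\log D\le0$, we get
$4\int c_1|\rho|^2D^{-1}d\eta\le\int|\rho|\,d\eta$ on every interval $[0,\eta]$.
The Cauchy-Schwarz inequality then gives
\begin{equation}
\int_0^\infty\frac{c_1|\rho|^2}{D}\,d\eta\le\frac H{16},\qquad
\int_0^\infty|\rho|\,d\eta\le\frac H4 ,
\label{energy}
\end{equation}
where, with the notation $z_*=1/\Re(1/z)=|z|^2/\Re z$,
\begin{equation}
H=\int_0^\infty\frac{d\eta}{c_1}
=\frac14\int_0^\infty\frac{\chi_*\,t\,dt}{(1+t)^{5/2}} .
\label{H}
\end{equation}
This is finite, since $\chi\sim(p+2)e^x$ at the left end and $\chi\sim qG$ at
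the right end, where $\chi_*=O(\log t)$. So $P(\infty)$ is finite and nonzero,
and we may define
\begin{equation}
\gamma(E)=\frac1\pi\arg P(\infty)=\frac1{2\pi}\int_0^\infty\Im\rho\,d\eta .
\label{gamma}
\end{equation}

Suppose now that $E=E_{n\ell N}$. To find the sign of $\Im\rho$, consider
$\mathcal J=\Im(\dot\psi\,\bar\psi)$ along the flow $dx/ds=G/k$, on which
$d\sigma/ds=1$. Eqs.~(\ref{psi}) and (\ref{k}) give
\begin{equation}
\frac{d\mathcal J}{ds}=\big(|\psi|^2+|\dot\psi/k|^2\big)\Im k<0
\qquad\text{in }\Omega .
\end{equation}
On $\Gamma$ we have $d\Theta/ds=\Im\chi/k>0$. Hence the backward orbit of a
point of $\Omega\cup\Gamma$ lies in $\Omega$ and cannot leave through $\Gamma$.
There are two possibilities. If the orbit exists for all $s<0$, then
$\mathcal J\to0$ along it, because Eq.~(\ref{F}) at both ends gives
$|\psi\dot\psi|\le\text{const}\cdot e^{2\Re\sigma}$ on $\overline\Omega$. If it
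ends at a finite $s$, it stays bounded, because $|\sigma|\to\infty$ at both
ends. It then accumulates on the real axis, where $\mathcal J=0$. In either case
$\mathcal J$ has decreased from zero. Thus $\mathcal J<0$ on $\Omega\cup\Gamma$.
So $\psi$ has no zeros there, and
\begin{equation}
\Im\rho=-\frac{2k\mathcal J}{|k\psi+\dot\psi|^2}>0\qquad\text{on }\Gamma .
\label{sign}
\end{equation}

The function $F$ has no zeros in $\Omega\cup\Gamma$ and has nonzero limits at
both ends. So $\arg F$ changes by the same amount along $\Gamma$ and along the
real axis, indented upwards at the zeros of $\psi$ and $k$. Along $\Gamma$ the
change is $\pi\gamma$, as $|\rho|<1$ and $\rho\to0$ at both ends. Along the real
axis the factors $k^{1/2}$, $e^{-\sigma}$ and $\psi$ contribute $-\pi/2$, $S$
and $-n\pi$. Hence $S=\pi(n+\frac12+\gamma)$, and $\gamma>0$ by
Eq.~(\ref{sign}).

Conversely, let $E$ be admissible and let $S/\pi-\gamma-\frac12$ be an integer.
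Evaluating the Wronskian at the right end of $\Gamma$ gives
$\psi_1\dot\psi-\dot\psi_1\psi=2P(\infty)$. So
$\phi=e^{-i(S+\pi/2)}\psi_1$ has a real Wronskian with $\psi$. On the real axis
the solution $\Im\phi$ is therefore a multiple of $\psi$. Also
$\Im\phi=o(|\phi|)$ as $x\to+\infty$, by the values of $\arg k$ and $\Im\sigma$
there. So $\Im\phi$ decays on the right, and $\psi$ is a bound state unless
$\Im\phi\equiv0$.

In that remaining case a multiple $w$ of $w_1$ would be real on the real axis.
Let $x_0$ be a real minimum point of $f$. There $f<0$, and $f'=0$ gives $u>p/q$.
Hence
\[
\Re f(x_0+i\theta)<\beta e^{px_0}\,p\theta\,[L(p\theta)-L(q\theta)],\qquad
L(z)=\frac{1-\cos z}{z}.
\]
On $(0,\pi/2]$ the function $L$ increases and $L(2z)=(1+\cos z)L(z)\ge L(z)$.
Since $q>2p$, we get $\Re f<0$ on the vertical segment from $x_0$ up to a height
$\theta_0$ slightly above $\pi/q$. On the line $\theta=\theta_0$ every
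exponential term of $f$ has a negative imaginary part. Follow the segment
upwards and then this line to the right. On this path
\[
d\,\Im(w'\bar w)=|w|^2\Im(f\,dx)-|w'|^2\Im(dx)\le0,
\]
with strict inequality on the segment. But $\Im(w'\bar w)$ vanishes at $x_0$,
and it tends to zero at the end of the path by Eq.~(\ref{LG}). This excludes the
remaining case.

We have therefore obtained the bound state spectrum. For the exponents of
Eq.~(\ref{families}), all $A,B>0$, $N\ge2$ and $\ell\ge0$, the levels below $C$
are precisely the admissible roots of
\begin{equation}
\boxed{\;S(E)=\pi\Big[n+\frac12+\gamma(E)\Big],\qquad n=0,1,2,\ldots\;}
\label{main}
\end{equation}
with $\gamma$ given by Eqs.~(\ref{ric}) and (\ref{gamma}). For each $n$ there is
at most one such root, namely $E_{n\ell N}$, and
\begin{equation}
\gamma(E_{n\ell N})>0 .
\label{pos}
\end{equation}

\section{Construction of energy bounds for Mie potentials in $N$ dimensions}

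Eq.~(\ref{energy}) already gives $\gamma\le H/8\pi$. To make this explicit we
assume $\delta\le\frac12$. This means $a\le\frac52b-3$ in family I and
$b\le\frac65$ in family II, and it holds whenever $a=2b$.

The bound can first be improved for small $\delta$. Let $\delta<\frac12$ and
$T=\tan\pi\delta$, so that $c_2\le Tc_1$ by Eq.~(\ref{sector}). For
$Y=\Im\rho/D$, Eq.~(\ref{ric}) gives
\[
D\frac{dY}{d\eta}=-2c_1(1+|\rho|^2)Y+2c_2\Re\rho,\qquad\text{hence}\qquad
\frac12\frac{dY^2}{d\eta}\le\frac{c_1}{D}\big(T^2|\rho|^2-Y^2\big).
\]
Integrating and using Eq.~(\ref{energy}), we get
$\int c_1(\Im\rho)^2d\eta\le T^2H/16$. By the Cauchy-Schwarz inequality
$\int\Im\rho\,d\eta\le TH/4$. Thus
\begin{equation}
\gamma\le\frac{\tau H}{8\pi},\qquad \tau=\min(1,\tan\pi\delta),
\label{tau}
\end{equation}
where $\tau=1$ for $\delta=\frac12$.

To estimate $H$, note that $z\mapsto z_*$ is convex and homogeneous for
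$\Re z>0$, and so subadditive. From $v_*\le1$ we get $G_*\le1/\nu$. Both terms
of $1/\chi_2$ in Eq.~(\ref{chi}) now have positive real parts on $\Gamma$, so
$(\chi_2)_*\le gG_*$. The number $p+4-4v$ lies in the disc with diameter
$[p,p+4]$, and therefore
\[
\Re\frac1{v(p+4-4v)}=\frac1{p+4}\Re\Big(\frac1v+\frac4{p+4-4v}\Big)
\ge\frac{p+8}{(p+4)^2}\ge\frac1{p+4/3}.
\]
Thus $(\chi_1)_*\le(p+4/3)/\nu$. Eq.~(\ref{chi1}) also gives
\[
(\chi_1)_*\le(p+8)\Re G+\frac{(p+4)^2}{p}\,\frac{(\Im G)^2}{\Re G}
\le(p+12)G_* .
\]
Adding the two parts, we have on $\Gamma$
\begin{equation}
\chi_*\le\frac{3q+4}{3\nu},\qquad \chi_*\le(q+12)\frac{|G|}{\cos\omega}.
\label{star}
\end{equation}
As $\int_0^\infty t(1+t)^{-5/2}dt=4/3$, the first inequality gives
$H\le(3q+4)/(9\nu)$.

The second inequality is the useful one for deep levels, and it also covers
$\nu=0$. If $\varphi\ge0$, then $\pi\ge p\theta+2\omega>4\omega$. If
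$\varphi<0$, then $\xi>\varphi$ gives $2\pi>q\theta+2\omega>7\omega$. So
$\cos\omega>\cos(2\pi/7)>3/5$. Next let $W_1=\beta e^{px_1}G(x_1)^2$. For real
$x<x_1$ we have $W\le W_1u^{2/3}(1-u)<W_1/3$, because $p/g\ge2/3$. Hence
$W_1>3$.

On $\Gamma$ put $Z=|G|/[\sqrt2\,G(x_1)]$. If $Z>1$, then Eq.~(\ref{omega}) and
$0<G'\le2G$ give $Z\le e^{2(\Re x-x_1)}$. Moreover $|1-u|\ge|u|$, since
$|\varphi|\le\pi/2$. So in this case
\[
t\ge2W_1Z^2e^{q(\Re x-x_1)}\ge6Z^7 .
\]
Thus $Z\le\max[1,(t/6)^{1/7}]$ on all of $\Gamma$, and
\[
\int_0^\infty\frac{Z\,t\,dt}{(1+t)^{5/2}}
\le\frac43+\int_6^\infty\frac{(t/6)^{1/7}-1}{t^{3/2}}\,dt
=\frac43+\frac4{5\sqrt6}<\frac53 .
\]
Eq.~(\ref{H}) now gives $H\le\frac{25\sqrt2}{36}(q+12)G(x_1)<(q+12)G(x_1)$.
Hence for $\delta\le\frac12$ every level satisfies
\begin{equation}
\boxed{\;0<\gamma\le\frac{\tau}{8\pi}
\min\Big\{\frac{3q+4}{9\nu},\ (q+12)\,G(x_1)\Big\}.\;}
\label{bound}
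\end{equation}

For small $\nu$ a comparison argument is better. Let $\chi_*\le2/\alpha$ on
$\Gamma$ for a constant $\alpha>0$. Let $\rho_0\ge0$ be the solution of
Eq.~(\ref{ric}) with $\chi$ replaced by $2/\alpha$, which comes from
$\psi=I_\alpha(\alpha\sqrt t)$. Since
\[
\frac{d|\rho|}{d\eta}\le\frac{1-|\rho|^2}{2}-2c_1|\rho| ,
\]
the difference $|\rho|-\rho_0$ cannot increase where it is positive. It starts
from zero, so $|\rho|\le\rho_0$. In the comparison problem
$\sigma=\alpha[k+\log(\sqrt t/(1+k))]$. The function $k^{1/2}e^{-\sigma}\psi$
tends to $\alpha^\alpha e^{-\alpha}/\alpha!$ as $t\to0$ and to
$(2\pi\alpha)^{-1/2}$ as $t\to\infty$, while $\rho_0\to0$ in both limits.
Consequently
\begin{equation}
\pi\gamma\le\frac12\int_0^\infty\rho_0\,d\eta
=\log\frac{\alpha!}{\sqrt{2\pi\alpha}\,(\alpha/e)^{\alpha}} .
\label{binet}
\end{equation}
For $q=10$ and $\nu\ge\frac12$, Eq.~(\ref{star}) allows $\alpha=3/34$. As
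$\alpha!<1$, the right side is then less than
$\frac{10}{17}\log\frac{34}{3}+\frac3{34}-\frac12\log2\pi<0.6<\pi/5$.

In family I the Bessel functions can be removed by the inequality
\begin{equation}
2I_\lambda(z)K_\lambda(z)\le\big(z^2+\lambda^2-\tfrac14\big)^{-1/2},\qquad
z>0,\quad\lambda\ge\tfrac12 .
\label{IK}
\end{equation}
Bounds of this kind are known [18], and we include a short proof. Put
$Q=1+(\lambda^2-\frac14)/z^2$. The function $U=(2zI_\lambda K_\lambda)^{1/2}$
satisfies $U_{zz}=QU-U^{-3}$, so it is strictly convex where $U>Q^{-1/4}$. The
function $Q^{-1/4}$ is concave. Hence $U-Q^{-1/4}$ has no positive maximum. Its
limits at $0$ and $\infty$ are not positive, and Eq.~(\ref{IK}) follows.

For the Lennard-Jones potential $q=10$, and $x_1$ corresponds to
$r_1=(A/B)^{1/6}$. Eqs.~(\ref{bound})--(\ref{IK}) give, for every level in every
dimension $N\ge3$,
\begin{equation}
\boxed{\;0<\frac{S(E_{n\ell N})}{\pi}-n-\frac12<
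\min\left\{\frac15,\ \frac1{6\lambda},\
\frac1{\sqrt{\lambda^2-\frac14+\epsilon^2r_1^2}}\right\}.\;}
\label{LJ}
\end{equation}
Since $S$ is increasing, this encloses each level by means of the single
quadrature in Eq.~(\ref{SI}).

Two consequences follow. First, for the whole of family I and
$\lambda\ge\frac12$, Eqs.~(\ref{SI}), (\ref{main}), (\ref{pos}) and (\ref{IK})
give
\begin{equation}
\int_0^\infty\Big[E_{n\ell N}-V(r)-\frac{\lambda^2-\frac14}{r^2}\Big]_+^{1/2}dr
>\pi\Big(n+\frac12\Big).
\label{wkb}
\end{equation}
So the ordinary WKB energy lies strictly below the exact one for every level.

Second, let $\mathcal N_\ell$ be the number of levels below $C$ with angular
momentum $\ell$ in family I. As $E\to C$, the action increases to
\[
S_0=\int_0^\infty\big[Br^{-b}-Ar^{-a}-\lambda^2r^{-2}\big]_+^{1/2}dr .
\]
Applying Eqs.~(\ref{main}) and (\ref{pos}) to the highest level gives
$\mathcal N_\ell<S_0/\pi+\frac12$. For a lower bound, increase $B$ to the value
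$B_c\ge B$ beyond which the level $n=\mathcal N_\ell$ exists. By the min-max
principle this level tends to $C$ as the coupling decreases to $B_c$. Hence
\[
S_0(B)\le S_0(B_c)\le\pi\big(\mathcal N_\ell+\tfrac12+\bar\gamma\big)
\]
for any bound $\bar\gamma$ on $\gamma$ that is independent of the couplings. For
the Lennard-Jones potential with $N\ge3$ we obtain
\begin{equation}
\frac{S_0}{\pi}-\frac12-\min\Big\{\frac15,\frac1{6\lambda}\Big\}
\le\mathcal N_\ell<\frac{S_0}{\pi}+\frac12 .
\label{count}
\end{equation}

\section{Conclusions}

The levels of the $N$-dimensional Mie potentials with the exponents of
Eq.~(\ref{families}) have been characterized by a quantization condition whose
correction is always positive, and is explicitly bounded for $\delta\le\frac12$.

The result of Ref.~[1] is the limiting case in which the correction disappears.
Let $(a,b)\to(2,1)$ in family II with $\lambda>0$. Then
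$\delta=(2b-2)/(2-b)\to0$ while $(3q+4)/\nu$ stays bounded, so
Eq.~(\ref{bound}) forces $\gamma\to0$. The large order asymptotics of
$I_\nu K_\nu$ [17] give $m/G\to\sqrt{\lambda^2+A}$, and Eq.~(\ref{SII}) becomes
$S=\pi(B/2\epsilon-\sqrt{\lambda^2+A})$. Eq.~(\ref{main}) then reads
\[
E_{n\ell N}=C-\frac{B^2}{4\big(n+\frac12+\sqrt{\lambda^2+A}\big)^2},
\]
which is the spectrum found in Ref.~[1].

For the Lennard-Jones potential, Eq.~(\ref{LJ}) locates every level within one
fifth of a quantum number, and more closely for deep levels or large angular
momenta. The methods of Refs.~[3-6] give many more digits in a particular case,
whereas Eq.~(\ref{LJ}) is proved for all parameters at once. For its S waves
Ref.~[10] proves a lower limit on the number of levels and finds numerically
that it is off by at most one. Eq.~(\ref{count}) determines that number exactly
in every partial wave, unless the fractional part of $S_0/\pi-\frac12$ is
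positive and at most $\min\{1/5,1/(6\lambda)\}$.

The constants in the upper bounds are not claimed to be optimal. Exponents
outside Eq.~(\ref{families}) are not covered, because Eq.~(\ref{sector}) has
been proved only under Eq.~(\ref{range}). The closed form eigenfunctions and the
ladder operators of Ref.~[1] have not been extended.

\end{document}
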